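\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\dSet}{\mathsf{dSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\sOp}{\mathsf{sOp}}
\newcommand{\Nec}{\mathsf{Nec}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\Ei}{\boldsymbol{E}^{\mathsf i}}
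\newcommand{\Eo}{\boldsymbol{E}^{\mathsf o}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The homotopy type of the rigidification of a dendroidal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonventre and Pereira listed the simplices of the rigidification $W_!X$ of a dendroidal set in terms of necklaces. We determine the homotopy type of its spaces of operations, and of all their fixed point spaces, for arbitrary $X$. The answer is a homotopy colimit, over finite groups, of categories of equivariant necklaces. We deduce that the counit $W_!hcN\O\to\O$ is a weak equivalence for every simplicial operad, with no fibrancy or $\Sigma$-cofibrancy hypothesis, and that $W_!$ is a left Quillen equivalence for a model structure on dendroidal sets in which every monomorphism is a cofibration.
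\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{$\infty$-operads} of Moerdijk and Weiss \cite{MW07,MW09} are certain objects of the category $\dSet$ of presheaves on the category $\Omega$ of trees. They are compared with the category $\sOp$ of colored simplicial operads by the adjunction
\begin{equation}\label{ADJ}
	W_!\colon \dSet \rightleftarrows \sOp \colon hcN
\end{equation}
between \emph{rigidification} and the \emph{homotopy coherent nerve}. Cisinski and Moerdijk proved that \eqref{ADJ} is a Quillen equivalence \cite[Thm. 8.15]{CM13}. Their theorem controls $hcN$ only on fibrant operads, and $W_!$ only on \emph{normal} dendroidal sets, those on which automorphisms of trees act freely. Already the nerve of the commutative operad is not normal.

For simplicial sets, where $W_!$ is the functor $\mathfrak C$ of \cite{Lur09}, Dugger and Spivak \cite{DS11} proved two things. First, each mapping space of $\mathfrak C X$ is a colimit of cubes, indexed by a category of \emph{necklaces} in $X$. Second, this colimit has the homotopy type of its indexing category. The second result was extended to simplicial spaces by Barkan and Steinebrunner \cite{BS}. The first was extended to all dendroidal sets by Bonventre and Pereira \cite[Thm. B]{BPa}. Their theorem says what the simplices of $W_!X$ are, but does not address its homotopy type, which is the subject of this paper.

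The literal analogue of the second result of Dugger and Spivak is false. Suppose $X$ is generated by a strictly commutative binary operation $\mu$ and a constant $c$. The composite $\mu(c,c)$ is an isolated point of $W_!X$. However, the necklace representing it has an automorphism exchanging the two copies of $c$, and the category of necklaces is a $B\Sigma_2$ (cf. Example \ref{BH EX}). In general $W_!X$ behaves like the orbit space of an orbifold, and to recover it one must keep track of necklaces with symmetry.

\subsection{Main results}

Let $G$ be a finite group and $X\in\dSet^G$ a dendroidal set with a $G$-action. A \emph{$G$-signature} of $X$ is a corolla $C$ with a $G$-action together with an equivariant coloring $\sigma$ of its edges by $X(\eta)$. The space of operations $W_!X(\sigma)$ then has a $G$-action. The main case is that where $G$ acts trivially on $X$ and is a group of permutations of the inputs.

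We write $\Nec^G(X,\sigma)$ for the category of necklaces with a $G$-action, mapping equivariantly to $X$, whose leaves and root are given by $\sigma$ (Definition \ref{GNEC DEF}). We write $\Ext_G$ for the $2$-category of surjections $\Gamma\to G$ of finite groups (Definition \ref{EXT DEF}). Categories are regarded as spaces via their nerves.

\begin{mainthm}[{cf. \cite[Thm. B]{BPa}, \cite[Thm. 5.2]{DS11}}]\label{THMA}
For every $X\in\dSet^G$ and every $G$-signature $\sigma$ there is a natural zigzag of weak equivalences
\[
	W_!X(\sigma)^G\;\simeq\;\hocolim_{\Gamma\in\Ext_G^{op}}\ \Nec^\Gamma(X,\sigma).
\]
\end{mainthm}

Even for trivial $G$, the formula involves all finite groups $\Gamma$. The single term $\Gamma=G$ computes instead the \emph{derived} rigidification, obtained by first replacing $X$ with a normalization (Definition \ref{ACYC DEF}). To compare the two, call $X$ \emph{open} if it has no nullary operations. Call $X\in\dSet$ a \emph{strong $\infty$-operad} if it has the right lifting property against the maps
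\begin{equation}\label{HORNS}
	\Lambda^E[T]/H\to\Omega[T]/H ,
\end{equation}
where $H\le\Aut(T)$ and $E$ is a nonempty $H$-invariant set of inner edges of $T$. Allowing only trivial $H$ gives the usual $\infty$-operads.

\begin{mainthm}\label{THMB}
Let $X'\to X$ be a normalization in $\dSet^G$ and $\sigma'$ a $G$-signature lying over $\sigma$.
\begin{enumerate}
\item There is a natural zigzag of weak equivalences $W_!X'(\sigma')^G\simeq\Nec^G(X,\sigma)$.
\item Let $G$ be trivial. The map $W_!X'(\sigma')\to W_!X(\sigma)$ is always an isomorphism on rational homology. It is a weak equivalence if $X$ is open or is a strong $\infty$-operad.
\item For every finite group $H$ there are an $\infty$-operad $X$ and a signature for which the map in (ii) is equivalent to $BH\to\ast$.
\end{enumerate}
\end{mainthm}

The Cisinski--Moerdijk theorem shows that the counit of \eqref{ADJ} is a weak equivalence for operads that are both fibrant and $\Sigma$-cofibrant, cf. \cite[\S 2.4]{HHM16}. Our next result removes both hypotheses and strengthens the conclusion.

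\begin{mainthm}\label{THMC}
For every $\O\in\sOp^G$ and every $G$-signature $\sigma$, the counit induces a weak equivalence
\[
	(W_!hcN\O)(\sigma)^G\xrightarrow{\ \sim\ }\O(\sigma)^G .
\]
Moreover, $hcN\colon\sOp\to\dSet$ preserves and reflects all weak equivalences of the Cisinski--Moerdijk model structures.
\end{mainthm}

In particular, the counit $\mathfrak C\, hcN\mathcal C\to\mathcal C$ is a Dwyer--Kan equivalence for every simplicial category $\mathcal C$. For locally Kan $\mathcal C$ this is \cite[Thm. 2.2.0.1]{Lur09}; we know of no reference for the general case.

Finally, we identify the homotopy theory that $W_!$ sees on all of $\dSet$. A map $f\colon\O\to\O'$ in $\sOp$ is a \emph{strong equivalence} if it is essentially surjective and $\O(\sigma)^H\to\O'(f\sigma)^H$ is a weak equivalence for every signature $\sigma$ and every subgroup $H\le\Sigma_n$ stabilizing it. These are the weak equivalences of a model structure on $\sOp$ constructed in \cite{BPb}, which we call the \emph{strong model structure}. Let $\mathbb J\in\dSet$ be the nerve of the free isomorphism.

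\begin{mainthm}\label{THMD}
There is a combinatorial model structure on $\dSet$ in which:
\begin{enumerate}
\item the cofibrations are all the monomorphisms;
\item the weak equivalences are the maps sent by $W_!$ to strong equivalences;
\item the fibrant objects are the strong $\infty$-operads, and the fibrations between them are the maps with the right lifting property against \eqref{HORNS} and $\Omega[\eta]\to\mathbb J$.
\end{enumerate}
The adjunction \eqref{ADJ} is a Quillen equivalence between this model structure and the strong model structure on $\sOp$.
\end{mainthm}

The classes of weak equivalences in Theorem \ref{THMD} and in \cite{CM11} are incomparable, cf. Examples \ref{BH EX} and \ref{INCOMP EX}. Theorem \ref{THMD} also differs from the equivariant Quillen equivalence of \cite{BPc}, whose cofibrant dendroidal sets are still normal.

We now outline the proofs and the origin of the ideas in them. In \S\ref{EQNEC SEC} we replace the colimit of \cite{BPa} by a homotopy colimit, as Dugger and Spivak do, and find that a simplex $w$ of $W_!X$ then contributes the classifying space of a finite group $\Aut(w)$. These groups are removed by a colimit over all finite groups, a device taken from the theory of orbispaces \cite{GH07,Sch19}. In \S\ref{INV SEC} we show that necklace categories are invariant under a notion of homotopy that uses only the cartesian product of $\dSet$. This is the main combinatorial step. Theorem \ref{THMC} follows in \S\ref{HCN SEC} by an acyclic models argument, in the spirit of the ``gadgets'' of \cite{DS11}. In \S\ref{MODEL SEC} we prove Theorem \ref{THMD}, identifying the fibrant objects by applying Pereira's model structures on $\dSet^G$ \cite{Per18} for all $G$ at once.

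\section{Preliminaries}

All groups are finite. We use without comment that natural transformations induce homotopies, and that a levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals. We also use Quillen's Theorem A \cite{Qui73}: a functor $p$ is a weak equivalence if all comma categories $p\downarrow d$ are contractible.

\subsection{Trees and dendroidal sets}

We follow the conventions of \cite[\S 2]{BPa}. The sets of edges, inner edges and outer edges (leaves and root) of a tree $T$ are denoted $\E(T)$, $\Ei(T)$, $\Eo(T)$. The tree with no vertices is $\eta$, and a \emph{stump} is a vertex with no inputs. A map of trees is determined by its effect on edges. It preserves the relation ``is above or equal to'', and sends incomparable edges to incomparable edges.

A map is \emph{tall} if it preserves the root and is a bijection on leaves. A tall map that is surjective on edges is a \emph{degeneracy}; these include the isomorphisms. Each set $K$ with $\Eo(T)\subseteq K\subseteq\E(T)$ is the edge set of an inner face $T|_K$, through which every tall map with image in $K$ factors. Each face $U$ of $T$ lies in a smallest outer face $\overline U$, which has the same leaves and root.

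The boundary $\partial\Omega[T]$ is the union of the proper faces of $T$. For $\emptyset\ne E\subseteq\Ei(T)$, the horn $\Lambda^E[T]$ is the union of the faces not containing $T|_{\E(T)-E}$. An object of $\dSet^G$ is \emph{normal} if each $\Aut(T)$ acts freely on its $T$-dendrices. Any object that maps to a normal object is normal.

\begin{definition}\label{ACYC DEF}
A map in $\dSet^G$ is \emph{acyclic} if it has the right lifting property against all monomorphisms in $\dSet^G$ with normal target. A \emph{normalization} is an acyclic map with normal source.
\end{definition}

The following standard fact is included for completeness.

\begin{lemma}\label{CELL LEM}
Every monomorphism in $\dSet$ is a transfinite composite of pushouts of the maps $\partial\Omega[T]/H\to\Omega[T]/H$, for $H\le\Aut(T)$.
\end{lemma}

\begin{proof}
Given $A\subsetneq B$, choose $b\in B(T)-A(T)$ with $T$ having as few vertices as possible, and let $H$ be its stabilizer. Then $b$ is non-degenerate and its boundary lies in $A$. The dendrices of $\Omega[T]$ outside the boundary are the degeneracies $\delta\colon S\to T$. As $\delta$ has a section, $b\delta\notin A$. By the Eilenberg--Zilber lemma \cite[Prop. 6.9]{CM11}, $b\delta=b\delta'$ iff $\delta'\in H\delta$. Hence adjoining $b$ to $A$ is a pushout of the stated kind.
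\end{proof}

\subsection{Necklaces}

A \emph{necklace} is a pair $\n=(T,J)$ with $\Eo(T)\subseteq J\subseteq\E(T)$. The elements of $J$ are its \emph{joints}. Cutting $T$ along $J$ produces outer faces, the \emph{beads}, whose union is a subpresheaf $\Omega[\n]\subseteq\Omega[T]$. (If $T=\eta$ there are no beads and $\Omega[\n]=\Omega[\eta]$.) Thus $J=\Eo(T)$ gives $\Omega[T]$, while $J=\E(T)$ gives the Segal core $Sc[T]$.

A \emph{degeneracy of necklaces} $(T,J)\to(T',J')$ is a degeneracy $\delta\colon T\to T'$ with $\delta J=J'$. A map $\Omega[\n]\to X$ is \emph{totally non-degenerate} if its restriction to each bead is non-degenerate. We write $W(\n)=W_!\Omega[\n]$ and $W(T)=W_!\Omega[T]$, and let $\Omega(T)$ be the discrete operad with nerve $\Omega[T]$.

\begin{proposition}[{\cite[\S 3, \S 4]{BPa}}]\label{BP PROP}
Let $\n=(T,J)$ and $\n'=(T',J')$ be necklaces.
\begin{enumerate}
\item Each map $\Omega[\n]\to\Omega[\n']$ is the restriction of a unique map $\varphi\colon T\to T'$. A tall map $\varphi$ restricts in this way iff $\varphi J\supseteq J'$.
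\item Each map $\Omega[\n]\to X$ factors, uniquely up to unique isomorphism, as a degeneracy of necklaces followed by a totally non-degenerate map.
\item The operad $W(\n)$ has color set $\E(T)$. For each outer face $F$ of $T$, the space of operations from the leaves of $F$ to its root is the nerve of the poset of sets $K$ with
\[
	\Eo(F)\cup(J\cap\E(F))\subseteq K\subseteq\E(F).
\]
There are no other operations, and composition is given by union.
\item Let $T\ne\eta$. The maps $W_!\partial\Omega[T]\to W(T)$ and $W_!\Lambda^E[T]\to W(T)$ are isomorphisms on all spaces of operations except the cube $\Delta[1]^{\Ei(T)}$ indexed by $F=T$. There they are, respectively, the pushout products
\[
	(\partial\Delta[1]\to\Delta[1])^{\square\Ei(T)},
	\qquad
	(\partial\Delta[1]\to\Delta[1])^{\square(\Ei(T)-E)}\,\square\,(\{1\}\to\Delta[1])^{\square E}.
\]
\end{enumerate}
\end{proposition}

\subsection{Model structures}

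The next two results are needed only in \S\ref{MODEL SEC}. The first is \cite[Thm. A]{BPb}, together with the remarks following it, applied to the trivial group and the family of all subgroups of the $\Sigma_n$.

\begin{theorem}\label{SOP THM}
There is a cofibrantly generated model structure on $\sOp$ whose weak equivalences are the strong equivalences. Fibrations induce Kan fibrations on all the spaces $\O(\sigma)^H$. The trivial fibrations are the maps that are surjective on colors and induce trivial Kan fibrations on these spaces.
\end{theorem}

A map in $\dSet^G$ is a \emph{$G$-inner fibration} if it has the right lifting property against the induced maps
\begin{equation}\label{GHORNS}
	G\cdot_H\big(\Lambda^E[T]\to\Omega[T]\big),
\end{equation}
where $H\le G$ acts on $T$ and $E\neq\emptyset$ is $H$-invariant. We write $i^*X$ for the simplicial set of linear dendrices of $X$.

\begin{theorem}[{\cite[Thm. 2.1, Prop. 6.17, Thm. 8.22]{Per18}}]\label{PER THM}
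There is a model structure on $\dSet^G$ whose trivial fibrations are the acyclic maps, and in which the maps \eqref{GHORNS} are trivial cofibrations. An object $X$ is fibrant iff $X\to\ast$ is a $G$-inner fibration. A map $X\to Y$ between fibrant objects is a fibration iff it is a $G$-inner fibration and, for all $H\le G$, the map $i^*X^H\to i^*Y^H$ induces an isofibration of homotopy categories.
\end{theorem}

For trivial $G$ this is the model structure of \cite{CM11}.

\section{Equivariant necklaces}\label{EQNEC SEC}

In this section we prove Theorem \ref{THMA}. Fix $X\in\dSet^G$ and a $G$-signature $\sigma\colon\E(C)\to X(\eta)$.

\begin{definition}\label{GNEC DEF}
A \emph{$G$-necklace} is a necklace $\n=(T,J)$ together with a $G$-action on $T$ preserving $J$ and an equivariant tall map $\phi\colon C\to T$. A map of $G$-necklaces is an equivariant map $\varphi\colon T\to T'$ under $C$ with $\varphi J\supseteq J'$.

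The category $\Nec^G(X,\sigma)$ has as objects the pairs $(\n,x)$, where $\n$ is a $G$-necklace and $x\colon\Omega[\n]\to X$ is an equivariant map sending $\phi$ to $\sigma$. Its arrows are the maps of $G$-necklaces over $X$. When $G$ is trivial we omit it from the notation.
\end{definition}

By Proposition \ref{BP PROP}(i), the category $\Nec^G(\Omega[\n],\phi)$ has a terminal object.

Let $Q(\n)=W(\n)(\phi)$. Its $k$-simplices are the flags $J\subseteq K_0\subseteq\dots\subseteq K_k\subseteq\E(T)$, and it is functorial in $\n$ by direct image. A triple $(\n,x,K_\bullet)$ is \emph{flanked} if $K_0=J$ and $K_k=\E(T)$. It is \emph{reduced} if, in addition, $x$ is totally non-degenerate. The main theorem of \cite{BPa} then reads as follows.

\begin{theorem}[{\cite[Thm. B]{BPa}}]\label{BP THM}
The maps $W_!(x)$ induce an isomorphism
\[
	\colim_{(\n,x)\in\Nec(X,\sigma)}Q(\n)\cong W_!X(\sigma).
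\]
Each simplex has a reduced representative, which is unique up to isomorphism.
\end{theorem}

\begin{notation}
We write $\El^G_k$ for the category of triples $(\n,x,K_\bullet)$ with $(\n,x)\in\Nec^G(X,\sigma)$ and $K_\bullet$ a $k$-simplex of $Q(\n)^G$. The diagonal of $[k]\mapsto\El^G_k$ is the homotopy colimit
\[
	\W^G(X,\sigma)=\hocolim_{(\n,x)\in\Nec^G(X,\sigma)}Q(\n)^G .
\]
Each $Q(\n)^G$ is the nerve of a poset with least element $J$. Hence the first of the natural maps
\begin{equation}\label{KAPPA}
	\Nec^G(X,\sigma)\xleftarrow{\ \sim\ }\W^G(X,\sigma)\xrightarrow{\ \kappa\ }W_!X(\sigma)^G
\end{equation}
is a weak equivalence.
\end{notation}

\begin{definition}\label{EXT DEF}
The objects of the $2$-category $\Ext_G$ are the surjections $\Gamma\to G$ of finite groups (we fix a small skeleton). Its $1$-cells $f\colon\Gamma\to\Gamma'$ are the homomorphisms over $G$. A $2$-cell $f\Rightarrow f'$ is an element $\alpha\in\ker(\Gamma'\to G)$ with $f'=\alpha f\alpha^{-1}$.
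\end{definition}

Each $\Gamma\in\Ext_G$ acts on $X$ and $C$ through $G$. Restriction of actions makes $\Nec^\Gamma(X,\sigma)$ and $\El^\Gamma_k$ into contravariant $2$-functors of $\Gamma$, where a $2$-cell $\alpha$ acts by the automorphism it induces on each tree. The maps \eqref{KAPPA} are natural in $\Gamma$, and the target $W_!X(\sigma)^\Gamma=W_!X(\sigma)^G$ is constant.

We regard $\Ext_G$ as a simplicial category and form homotopy colimits over it by the bar construction. The homotopy colimit of a representable functor is then contractible. The object $G$ is terminal, so the constant functor $\ast$ is representable, and the homotopy colimit of any constant functor is equivalent to its value.

\begin{notation}
Let $w$ be a $k$-simplex of $W_!X(\sigma)^G$, and choose a reduced representative $(\n,x,K_\bullet)$. Set
\[
	\Gamma_w=\{(g,\alpha)\in G\times\Aut(T)\ :\ \alpha K_i=K_i\text{ for all }i,\ \ \alpha\phi=\phi g,\ \ x\alpha=gx\}.
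\]
The simplex $gw=w$ also has the reduced representative obtained by replacing $\phi,x$ with $\phi g^{-1},gx$. By the uniqueness in Theorem \ref{BP THM}, the projection $\Gamma_w\to G$ is therefore surjective. We write $\Aut(w)$ for its kernel.
\end{notation}

\begin{lemma}\label{FIBER LEM}
There is a weak equivalence
\[
	\coprod_{w\in W_!X(\sigma)^G_k}\Ext_G(\Gamma,\Gamma_w)\longrightarrow\El^\Gamma_k
\]
over $W_!X(\sigma)^G_k$, natural in $\Gamma\in\Ext_G$.
\end{lemma}

\begin{proof}
The functor sends $f\colon\Gamma\to\Gamma_w$ to the chosen representative of $w$, with $\Gamma$ acting through $f$. A map between flanked triples is tall, is surjective on edges and sends joints onto joints, so it is a degeneracy of necklaces. If its source is reduced it must be an isomorphism. Thus our functor is an equivalence onto the full subcategory of reduced triples.

Next, the reduced triples are reflective in the flanked ones. Given a flanked triple, write $x=x'\delta$ as in Proposition \ref{BP PROP}(ii) and push the flag forward along $\delta$. By uniqueness of the factorization, the $\Gamma$-action descends uniquely along $\delta$. Any map to a reduced triple is another such factorization, and so factors uniquely through $\delta$.

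Lastly, the flanked triples are coreflective in $\El^\Gamma_k$. The coreflection of $(\n,x,K_\bullet)$ is its restriction along the map of necklaces $(T|_{K_k},K_0)\to(T,J)$. Indeed, a map into $(\n,x,K_\bullet)$ from a flanked triple has image $K_k$ and sends the joints onto $K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMA}]
Consider the maps induced by \eqref{KAPPA},
\begin{equation}\label{ZIG}
	\hocolim_\Gamma\Nec^\Gamma(X,\sigma)\longleftarrow\hocolim_\Gamma\W^\Gamma(X,\sigma)\longrightarrow W_!X(\sigma)^G .
\end{equation}
The left map is a weak equivalence. The right map is the diagonal of the maps $\hocolim_\Gamma\El_k^\Gamma\to W_!X(\sigma)^G_k$. By Lemma \ref{FIBER LEM}, the preimage of each $w$ is equivalent to the homotopy colimit of a representable functor, and is thus contractible.
\end{proof}

\begin{corollary}\label{INFL COR}
Suppose that restriction $\Nec^G(X,\sigma)\to\Nec^\Gamma(X,\sigma)$ is a weak equivalence for all $\Gamma\in\Ext_G$. Then $\kappa\colon\W^G(X,\sigma)\to W_!X(\sigma)^G$ is a weak equivalence.
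\end{corollary}

\begin{proof}
Restriction is then a levelwise equivalence from the constant functor $\W^G(X,\sigma)$ to $\Gamma\mapsto\W^\Gamma(X,\sigma)$, and it is compatible with $\kappa$. Now use \eqref{ZIG}.
\end{proof}

\begin{corollary}\label{ISOT COR}
If $X$ is normal or open, then $\kappa$ is a weak equivalence. For arbitrary $X$ and trivial $G$, the map $\kappa$ is an isomorphism on homology with coefficients in any ring in which the orders of the groups $\Aut(w)$ are invertible.
\end{corollary}

\begin{proof}
Let $\alpha\in\Aut(w)$. If $X$ is open then $T$ has no stumps, so every edge is a leaf or lies below one. As $\alpha$ fixes the leaves, it is the identity. If $X$ is normal, note that $\alpha$ preserves the bead at the root and fixes its dendrex, so it is the identity on that bead. It then preserves each bead immediately above, and by induction it is the identity. In both cases $\Gamma_w\cong G$, so that $\Ext_G(G,\Gamma_w)$ is a point and Lemma \ref{FIBER LEM} applies.

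For trivial $G$, the same lemma identifies level $k$ of $\kappa$ with $\coprod_wB\Aut(w)\to\coprod_w\ast$. The last claim thus follows from the homology spectral sequence of a bisimplicial set.
\end{proof}

\section{Homotopy invariance}\label{INV SEC}

\begin{definition}
Let $L$ be the dendroidal set for which $L(T)$ is the set of functions $t\colon\E(T)\to\{0,1\}$ with $t(e')\ge t(e)$ whenever $e'$ is above $e$. We give it the trivial $G$-action.

A \emph{homotopy} is a map $h\colon X\times L\to Y$ in $\dSet^G$. Its \emph{ends} $h_0,h_1\colon X\to Y$ are its restrictions along the two constant functions. It is \emph{constant at} a color $a$ of $X$ if its restriction to $\{a\}\times L\cong\Omega[C_1]$ is a degenerate edge, where $C_1$ is the unary corolla.
\end{definition}

Monotonicity can be checked one vertex at a time, so a map $\Omega[\n]\to L$ is just an element of $L(T)$. For a $G$-signature $\sigma$ of $X$, let $\hat\sigma$ be its lift to $X\times L$ with label $0$ on the root and label $1$ on the leaves.

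\begin{proposition}\label{CYL PROP}
The projection $p\colon\Nec^G(X\times L,\hat\sigma)\to\Nec^G(X,\sigma)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Fix $(\n,x)$ with $\n=(T,J)$. We must show that $\mathsf K=p\downarrow(\n,x)$ is contractible. An object of $\mathsf K$ consists of a $G$-necklace $(S,I)$, a map $\varphi\colon(S,I)\to\n$, and an invariant $t\in L(S)$ which is $0$ on the root and $1$ on the leaves.

Let $\Cut$ be the poset, under inclusion, of $G$-invariant subsets $v\subseteq J\times\{0,1\}$ such that:
\begin{itemize}
\item $v$ projects onto $J$;
\item $v$ contains $(r,0)$ for the root $r$, and $(l,1)$ for each leaf $l$;
\item $v$ never contains both $(j,1)$ and $(j',0)$ with $j'$ strictly above $j$.
\end{itemize}
Each $v$ is the edge set of a tree $D_v$. It is obtained from $T|_J$ by subdividing each edge $j$ having two preimages in $v$, with $(j,1)$ placed above $(j,0)$. If $u\subseteq v$ then $D_u$ is an inner face of $D_v$.

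Let $\mathsf{Tw}$ be the poset of pairs $u\subseteq v$ in $\Cut$, where $(u,v)\le(u_1,v_1)$ if $u\supseteq u_1$ and $v\subseteq v_1$. Sending $(u,v)$ to the necklace $(D_v,u)$, with $\varphi$ and $t$ the two projections, defines a functor $\mathsf{Tw}\to\mathsf K$.

Conversely, given an object of $\mathsf K$, set
\[
	U=\varphi^{-1}(J),\qquad u=(\varphi,t)(I\cap U),\qquad v=(\varphi,t)(U).
\]
Both $u$ and $v$ lie in $\Cut$. The first condition holds since $\varphi I\supseteq J$. The third holds since, if $j'$ is strictly above $j$, every edge of $\varphi^{-1}(j')$ is above every edge of $\varphi^{-1}(j)$. An arrow $\psi$ of $\mathsf K$ satisfies $\psi U\subseteq U_1$ and $\psi(I\cap U)\supseteq I_1\cap U_1$, so we obtain a functor $\mathsf K\to\mathsf{Tw}$. The same inclusions show that
\[
	(S,I)\longrightarrow(S,I\cap U)\longleftarrow(S|_U,I\cap U)\xrightarrow{\ (\varphi,t)\ }(D_v,u)
\]
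is a natural zigzag in $\mathsf K$. Here the last map is a degeneracy: it collapses those unary vertices whose two edges have the same value of both $\varphi$ and $t$. Hence $\mathsf K$ is a homotopy retract of $\mathsf{Tw}$. The nerve of $\mathsf{Tw}$ is the edgewise subdivision of the nerve of $\Cut$, so it remains to contract $\Cut$.

Let $v_*\in\Cut$ consist of $J\times\{0\}$ and the pairs $(l,1)$ for $l$ a leaf. Let $J_d$ be the set of joints with exactly $d$ joints strictly below them. Let $\Cut_d$ consist of the $v$ that agree with $v_*$ over $J_0,\dots,J_{d-1}$. For $v\in\Cut_d$ put $a(v)=v\cup(J_d\times\{0\})$. This lies in $\Cut_d$, because every joint strictly below a joint of $J_d$ is a non-leaf of smaller height, and so carries only the label $0$. Let $b(v)\in\Cut_{d+1}$ be obtained from $a(v)$ by removing the pairs $(j,1)$ with $j\in J_d$ not a leaf. Then $a$ and $b$ preserve inclusions, and $v\subseteq a(v)\supseteq b(v)$. Thus $\Cut_d$ is a homotopy retract of $\Cut_{d+1}$. As $\Cut_0=\Cut$ and $\Cut_d=\{v_*\}$ for large $d$, we are done.
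\end{proof}

\begin{notation}
We define functors $\lambda,\rho\colon\Nec^G(X,\sigma)\to\Nec^G(X\times L,\hat\sigma)$. The functor $\lambda$ grafts a new unary bead on top of each leaf, and labels the new leaves by $1$ and all other edges by $0$. The functor $\rho$ grafts a new unary bead under the root, and labels the new root by $0$ and all other edges by $1$. In both cases the new beads map degenerately to $X$.
\end{notation}

Collapsing the new beads gives natural transformations $p\lambda\Rightarrow\mathrm{id}$ and $p\rho\Rightarrow\mathrm{id}$. By Proposition \ref{CYL PROP}, both functors are homotopy inverse to $p$, and therefore
\begin{equation}\label{LR}
	\lambda\simeq\rho .
\end{equation}

\begin{corollary}\label{HTPY COR}
If a homotopy $h\colon X\times L\to Y$ is constant at all colors of $\sigma$, then $h_0$ and $h_1$ induce homotopic maps $\Nec^G(X,\sigma)\to\Nec^G(Y,h_0\sigma)$.
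\end{corollary}

\begin{proof}
The new beads of $\lambda$ and $\rho$ map degenerately to $Y$. Collapsing them gives $h\lambda\Rightarrow h_0$ and $h\rho\Rightarrow h_1$. Now use \eqref{LR}.
\end{proof}

\begin{proposition}\label{ACYC PROP}
If $q\colon Y\to X$ is acyclic, then $\Nec^G(Y,\sigma)\to\Nec^G(X,q\sigma)$ is a weak equivalence for every $G$-signature $\sigma$ of $Y$.
\end{proposition}

\begin{proof}
The comma category over $(\n,x)$ is $\Nec^G(Y\times_X\Omega[\n],(\sigma,\phi))$, and acyclic maps are stable under pullback. We may thus assume that $X=\Omega[\n]$ and $q\sigma=\phi$, and must show that $\Nec^G(Y,\sigma)$ is contractible. Note that $X$, $Y$ and $Y\times L$ are now normal.

Let $a$ be the root color of $\sigma$, which is $G$-fixed. Lifting against $\{qa\}\to X$, we find a section $s$ of $q$ with $sqa=a$. Lifting against
\[
	(Y\times\{0,1\})\cup(\{a\}\times L)\to Y\times L,
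\]
we find a homotopy $h$ with $h_0=sq$ and $h_1=\mathrm{id}$ which is constant at $a$. Then $h\hat\sigma=\sigma$, so $h\lambda$ and $h\rho$ are endofunctors of $\Nec^G(Y,\sigma)$. Collapsing the new bead gives $h\rho\Rightarrow\mathrm{id}$.

On the other hand $h\lambda=\theta q$, where $\theta\colon\Nec^G(X,\phi)\to\Nec^G(Y,\sigma)$ applies $s$ and then grafts on each leaf $l$ the edge $h(\{\sigma(l)\}\times L)$. By \eqref{LR}, the category $\Nec^G(Y,\sigma)$ is a homotopy retract of $\Nec^G(X,\phi)$, which has a terminal object.
\end{proof}

\begin{corollary}\label{DER COR}
Let $X'\to X$ be a normalization and $\sigma'$ a $G$-signature over $\sigma$. Then the maps
\[
	W_!X'(\sigma')^G\xleftarrow{\ \kappa\ }\W^G(X',\sigma')\longrightarrow\W^G(X,\sigma)
\]
are weak equivalences. They identify $W_!X'(\sigma')^G\to W_!X(\sigma)^G$ with the map $\kappa$ for $X$.
\end{corollary}

\begin{proof}
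Combine Corollary \ref{ISOT COR}, Proposition \ref{ACYC PROP} and the naturality of \eqref{KAPPA}.
\end{proof}

This proves Theorem \ref{THMB}(i). Together with Corollary \ref{ISOT COR} it also proves Theorem \ref{THMB}(ii), except for the case of strong $\infty$-operads, which will follow from Proposition \ref{MAP PROP}.

\section{The homotopy coherent nerve}\label{HCN SEC}

Call a simplicial operad \emph{posetal} if its spaces of operations are nerves of posets. By Proposition \ref{BP PROP}(iii), a $T$-dendrex $x\colon W(T)\to\A$ of the coherent nerve of a posetal operad amounts to the following data. One has a coloring of $T$ and, for each outer face $F$, an operation $x_F$ from the colors of its leaves to the color of its root. One requires that $x_F$ be an identity when $F$ is a single edge, and that
\begin{equation}\label{LAX}
	x_F\le x_{F'}\circ_ex_{F''}
\end{equation}
whenever an inner edge $e$ cuts $F$ into a lower part $F'$ and an upper part $F''$. Indeed, the vertex $K$ of $W(T)$ must go to the composite of the operations attached to the pieces into which $K$ cuts $F$, and \eqref{LAX} says that this assignment is monotone. A map $\psi\colon S\to T$ acts by $(\psi^*x)_F=x_{\overline{\psi F}}$.

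\begin{lemma}\label{POSET LEM}
Let $f_0,f_1\colon\A\to\A'$ be equivariant maps of posetal operads that agree on colors and satisfy $f_0(y)\le f_1(y)$ for all operations $y$. Then there is a homotopy from $hcNf_0$ to $hcNf_1$ which is constant at all colors.
\end{lemma}

\begin{proof}
Write $r_F$ for the root of $F$. For $x\in hcN\A(T)$ and $t\in L(T)$, set $h(x,t)_F=f_{t(r_F)}(x_F)$. In the situation of \eqref{LAX} one has $r_{F'}=r_F$ and $t(e)\ge t(r_F)$, whence
\[
	f_{t(r_F)}(x_F)\le f_{t(r_F)}(x_{F'})\circ_ef_{t(r_F)}(x_{F''})\le f_{t(r_F)}(x_{F'})\circ_ef_{t(e)}(x_{F''}).
\]
So $h(x,t)$ is a dendrex. It is natural in $T$, since the root of $\overline{\psi F}$ is $\psi(r_F)$. It is clearly equivariant, and it is constant at all colors because $f_0,f_1$ preserve identities.
\end{proof}

\begin{notation}
Fix a corolla $C$ with a $G$-action. Let $C\otimes\Delta[m]$ be the operad with color set $\E(C)$ whose only non-identity operations form a copy of $\Delta[m]$ from the leaves to the root. An equivariant map $C\otimes\Delta[m]\to\O$ extending $\sigma$ is an $m$-simplex of $\O(\sigma)^G$.

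Let $\mathsf M$ be the category whose objects $(\A,\phi)$ are the operads $C\otimes\Delta[m]$ and the operads $W(\n)$, for $\n$ a $G$-necklace, each with its evident $G$-signature $\phi$. Its arrows are all equivariant maps of operads preserving $\phi$.
\end{notation}

\begin{lemma}\label{MODELS LEM}
For $(\A,\phi)\in\mathsf M$, both $\A(\phi)^G$ and $\Nec^G(hcN\A,\phi)$ are contractible.
\end{lemma}

\begin{proof}
The first space is $\Delta[m]$ or $Q(\n)^G$. For the second, let $T$ be $C$ or the tree underlying $\n$, as appropriate, so that $\pi_0\A=\Omega(T)$. Each nonempty poset of operations of $\A$ has a largest element, namely $m$, an identity, or $\E(F)$. These elements are closed under composition, and so define an equivariant section $s$ of the projection $\pi\colon\A\to\Omega(T)$, with $\mathrm{id}\le s\pi$. By Lemma \ref{POSET LEM} and Corollary \ref{HTPY COR}, the category $\Nec^G(hcN\A,\phi)$ is a homotopy retract of $\Nec^G(hcN\Omega(T),\phi)=\Nec^G(\Omega[T],\phi)$, which has a terminal object.
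\end{proof}

\begin{proposition}\label{COUNIT PROP}
For every $\O\in\sOp^G$ and $G$-signature $\sigma$, the composite of $\kappa$ with the counit is a weak equivalence $\W^G(hcN\O,\sigma)\to\O(\sigma)^G$.
\end{proposition}

\begin{proof}
Let $\mathsf M_{/\O}$ be the category of objects of $\mathsf M$ equipped with an equivariant map to $\O$ sending $\phi$ to $\sigma$. Write $\Delta_{/Y}$ for the category of simplices of a simplicial set $Y$. By adjunction there are functors
\[
	\Nec^G(hcN\O,\sigma)\longrightarrow\mathsf M_{/\O}\longleftarrow\Delta_{/\O(\sigma)^G}.
\]
Their comma categories over $\A\to\O$ are $\Nec^G(hcN\A,\phi)$ and $\Delta_{/\A(\phi)^G}$. By Lemma \ref{MODELS LEM}, both functors are weak equivalences.

The functor $\A\mapsto\A(\phi)^G$ on $\mathsf M_{/\O}$ has contractible values. Taking its homotopy colimit over each of the three categories thus gives weak equivalences
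\[
	\W^G(hcN\O,\sigma)\xrightarrow{\ \sim\ }\hocolim_{\mathsf M_{/\O}}\A(\phi)^G\xleftarrow{\ \sim\ }\hocolim_{\Delta[m]\to\O(\sigma)^G}\Delta[m]
\]
over $\O(\sigma)^G$. The map from the right-hand term to $\O(\sigma)^G$ is a weak equivalence, since every simplicial set is the homotopy colimit of its simplices. The map from the left-hand term is the one in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMC}]
Let $X=hcN\O$. Apply Proposition \ref{COUNIT PROP} to each $\Gamma\in\Ext_G$. As $\O(\sigma)^\Gamma=\O(\sigma)^G$, the restrictions $\W^G(X,\sigma)\to\W^\Gamma(X,\sigma)$ are weak equivalences. By Corollary \ref{INFL COR} so is $\kappa$, and hence so is $W_!X(\sigma)^G\to\O(\sigma)^G$.

Now let $G$ be trivial and let $X'\to X$ be a functorial normalization. By Corollary \ref{DER COR}, the natural map $W_!X'\to W_!X\to\O$ is a weak equivalence on all spaces of operations. It is also surjective on colors, and so is a weak equivalence of operads. Being a left Quillen equivalence \cite[Thm. 8.15]{CM13}, the functor $W_!$ preserves and reflects weak equivalences between normal objects. The last claim follows.
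\end{proof}

\section{The strong model structure}\label{MODEL SEC}

In this section a group acts trivially on an object of $\dSet$ or $\sOp$ unless another action is given. Call a map in $\dSet$ a \emph{strong equivalence} if $W_!$ sends it to one. Let $\mathcal J$ be the set consisting of the maps \eqref{HORNS} and $\Omega[\eta]\to\mathbb J$. We say a map is \emph{$\mathcal J$-injective} if it has the right lifting property against $\mathcal J$.

Let $R_m(T)$ be the set of all functions $\E(T)\to\{0,\dots,m\}$. This defines a cosimplicial dendroidal set $R_\bullet$, and $R_m\to\ast$ has the right lifting property against all monomorphisms in each $\dSet^G$. Note that $\mathbb J=\Omega[\eta]\times R_1$.

\begin{proposition}\label{EXIST PROP}
There is a combinatorial model structure on $\dSet$ satisfying (i) and (ii) of Theorem \ref{THMD}. It makes \eqref{ADJ} a Quillen equivalence with the strong model structure, and the maps in $\mathcal J$ are trivial cofibrations.
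\end{proposition}

\begin{proof}
Let $H$ act on $T\ne\eta$, and let $A$ be $\partial\Omega[T]$ or an invariant horn. A lifting problem for $W_!(A/H)\to W_!(\Omega[T]/H)$ against $f\colon\O\to\O'$ is an equivariant lifting problem for $W_!A\to W(T)$. The operations of $W(T)$ indexed by $F=T$ can only be composed with identities, and all composites of two non-identity operations lie in $W_!A$. So the problem is equivalent to an $H$-equivariant lifting problem for the inclusion in Proposition \ref{BP PROP}(iv) against some $\O(\sigma)\to\O'(f\sigma)$.

Recall that $\sSet^H$ has a model structure whose cofibrations are the monomorphisms, and whose fibrations and weak equivalences are detected on the fixed points of all subgroups. By Theorem \ref{SOP THM}, a lift therefore exists if $f$ is a trivial fibration. If $A$ is a horn, the inclusion is an equivariant homotopy equivalence, as one sees by moving all the $E$-coordinates to $1$. A lift then exists for every fibration $f$. The case $T=\eta$ only requires surjectivity on colors. In view of Lemma \ref{CELL LEM}, we conclude that $W_!$ sends monomorphisms to cofibrations, and the maps \eqref{HORNS} to trivial cofibrations.

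Next, suppose $q$ has the right lifting property against all monomorphisms in $\dSet$. Since taking orbits preserves monomorphisms, $q$ is acyclic in $\dSet^\Gamma$ for every $\Gamma$. It is also surjective on colors. By Proposition \ref{ACYC PROP} and Theorem \ref{THMA}, it is a strong equivalence. In particular so is $\mathbb J\to\Omega[\eta]$, and hence so is $\Omega[\eta]\to\mathbb J$.

We can now apply Smith's theorem \cite[Thm. 1.7]{Bek00}. The strong equivalences satisfy two-out-of-three and are closed under retracts. They form an accessible class, being the preimage under a left adjoint of the weak equivalences of a combinatorial model category \cite[\S A.2.6]{Lur09}. They contain the maps $q$ above. Finally, the monomorphisms among them are closed under pushout and transfinite composition, since $W_!$ sends them to trivial cofibrations. So the model structure exists and $W_!$ is left Quillen.

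By Theorem \ref{THMC} the counit is always a strong equivalence. Hence a map $X\to hcN\O$ is a strong equivalence iff its adjoint is, and \eqref{ADJ} is a Quillen equivalence.
\end{proof}

It remains to identify the fibrant objects. For this we use Theorem \ref{PER THM}, noting that $Z\in\dSet$ is a strong $\infty$-operad iff it is fibrant in $\dSet^G$ for every $G$.

\begin{lemma}\label{ANOD LEM}
For a $G$-necklace $\n=(T,J)$, the map $\Omega[\n]\to\Omega[T]$ is a trivial cofibration in $\dSet^G$.
\end{lemma}

\begin{proof}
Adjoin the outer faces $F$ that are not contained in $\Omega[\n]$, one orbit at a time, in order of increasing number of vertices. Each such $F$ has an inner edge. Each stage is a union of outer faces, so a face $U$ of $F$ is already present iff $\overline U\ne F$. These faces form the horn $\Lambda^{\Ei(F)}[F]$, so each step is a pushout of a map \eqref{GHORNS}.
\end{proof}

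\begin{notation}
For $A,Z\in\dSet^G$, let $\Map^G(A,Z)$ be the simplicial set $\dSet^G(A\times R_\bullet,Z)$. Given a map $\partial\Omega[C]\to A$ and a $G$-signature $\sigma$ of $Z$, let $\Map^G(A,Z)_\sigma$ be the fiber of $\Map^G(A,Z)\to\Map^G(\partial\Omega[C],Z)$ over the vertex $\sigma$.
\end{notation}

The latching object of $R_\bullet$ in degree $m$ is the subpresheaf of non-surjective functions. So for a monomorphism $A\to B$ of normal objects, $A\times R_\bullet\to B\times R_\bullet$ is a Reedy cofibration of cosimplicial resolutions in $\dSet^G$. By \cite[Thm. 16.5.2]{Hir03}, for each fibration $Z\to Y$ in $\dSet^G$ the map
\begin{equation}\label{GAP}
	\Map^G(B,Z)\to\Map^G(A,Z)\times_{\Map^G(A,Y)}\Map^G(B,Y)
\end{equation}
is a Kan fibration, and it is trivial if $A\to B$ is a weak equivalence in $\dSet^G$.

\begin{proposition}\label{MAP PROP}
Let $Z$ be a strong $\infty$-operad and $\sigma$ a $G$-signature. Then $\kappa$ is a weak equivalence, and there is a zigzag of weak equivalences $W_!Z(\sigma)^G\simeq\Map^G(\Omega[C],Z)_\sigma$, natural in $Z$.
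\end{proposition}

\begin{proof}
Let $Z^{R_m}$ be the cartesian exponential and $c\colon Z\to Z^{R_m}$ the inclusion of the constant maps. Let $D^G$ be the diagonal of $[m]\mapsto\Nec^G(Z^{R_m},c\sigma)$. Equivalently,
\[
	D^G=\hocolim_{\n}\ \Map^G(\Omega[\n],Z)_\sigma ,
\]
indexed by the opposite of the category of $G$-necklaces. The map $c$ and the necklace $(C,\E(C))$ give natural maps
\begin{equation}\label{DZIG}
	\Nec^G(Z,\sigma)\longrightarrow D^G\longleftarrow\Map^G(\Omega[C],Z)_\sigma .
\end{equation}
We claim that both are weak equivalences.

Evaluation at $0$ is a retraction $e$ of $c$. Pointwise multiplication $L\times R_m\to R_m$ induces a homotopy from $ce$ to the identity of $Z^{R_m}$, constant at the colors in the image of $c$. By Corollary \ref{HTPY COR}, the left map in \eqref{DZIG} is a weak equivalence.

By Lemma \ref{ANOD LEM} and \eqref{GAP}, each map $\Map^G(\Omega[T],Z)_\sigma\to\Map^G(\Omega[\n],Z)_\sigma$ is a trivial Kan fibration. We may thus replace $\Omega[\n]$ by $\Omega[T]$ in the formula for $D^G$. Level $m$ then becomes the category of pairs $(\n,y)$ with $y$ an $m$-simplex of $\Map^G(\Omega[T],Z)_\sigma$. The natural zigzag
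\[
	\big((T,J),y\big)\longrightarrow\big((T,\Eo(T)),y\big)\longleftarrow\big((C,\E(C)),y\phi\big)
\]
deforms this category onto the set of $m$-simplices of $\Map^G(\Omega[C],Z)_\sigma$. This proves the claim.

The maps \eqref{DZIG} are compatible with restriction along $\Gamma\in\Ext_G$, and restriction does not change the right-hand term. Hence Corollary \ref{INFL COR} applies. The required zigzag is obtained by combining \eqref{KAPPA} and \eqref{DZIG}.
\end{proof}

By Corollary \ref{DER COR}, this also completes the proof of Theorem \ref{THMB}(ii).

\begin{proposition}\label{TRIV PROP}
Let $p\colon Z\to Y$ be a $\mathcal J$-injective strong equivalence between strong $\infty$-operads. Then $p$ has the right lifting property against all monomorphisms.
\end{proposition}

\begin{proof}
Every invertible edge of the quasi-category $i^*Y$ extends to $\mathbb J$ \cite{Joy02}. So $i^*p$ induces an isofibration of homotopy categories, and by Theorem \ref{PER THM} the map $p$ is a fibration in $\dSet^G$ for every $G$. For an $\infty$-operad $Y$, the underlying category of $\pi_0W_!Y$ is the homotopy category of $i^*Y$ \cite[\S 6]{MW09}. The isofibration above is therefore essentially surjective, so $p$ is surjective on colors.

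Let $\mathcal C_G$ be the class of monomorphisms $A\to B$ of normal objects of $\dSet^G$ for which \eqref{GAP} is a trivial fibration. It contains those that are weak equivalences. It is closed under composition and under pushouts along maps to normal objects, and $G\cdot_H(-)$ sends $\mathcal C_H$ into $\mathcal C_G$. It also has the following cancellation property: if $A\subseteq B\subseteq B'$, and $A\to B$ and $A\to B'$ are in $\mathcal C_G$, then so is $B\to B'$. Indeed, the map \eqref{GAP} for $A\to B'$ is the map for $B\to B'$ followed by a pullback of the map for $A\to B$.

We show that $\partial\Omega[T]\to\Omega[T]$ is in $\mathcal C_G$ for every group $G$ acting on a tree $T\ne\eta$, by induction on the number of vertices. If $T=C$ is a corolla, then \eqref{GAP} is a map of Kan fibrations over $\Map^G(\partial\Omega[C],Z)$. Over the vertex $\sigma$ it is $\Map^G(\Omega[C],Z)_\sigma\to\Map^G(\Omega[C],Y)_{p\sigma}$. This is a weak equivalence by Proposition \ref{MAP PROP}, since $p$ is a strong equivalence.

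If $T$ has at least two vertices, let $A=\coprod_{\E(T)}\Omega[\eta]$. Both $Sc[T]$ and $\partial\Omega[T]$ are obtained from $A$ by attaching cells $G\cdot_H(\partial\Omega[U]\to\Omega[U])$, where $U\ne\eta$ is a proper face with stabilizer $H$. By induction, $A\to Sc[T]$ and $A\to\partial\Omega[T]$ are in $\mathcal C_G$. By Lemma \ref{ANOD LEM} so is $A\to\Omega[T]$, and cancellation completes the induction.

Trivial Kan fibrations are surjective on vertices. So $p$ has the right lifting property against all the maps $\partial\Omega[T]/G\to\Omega[T]/G$, and we conclude by Lemma \ref{CELL LEM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMD}]
By Proposition \ref{EXIST PROP} only (iii) remains, and we know that fibrations are $\mathcal J$-injective. In particular, fibrant objects are strong $\infty$-operads.

Let $k\colon X\to Y$ be a trivial cofibration with $Y$ fibrant. Factor $k=pj$, with $j$ a relative $\mathcal J$-cell complex and $p$ a $\mathcal J$-injective map. Then $j$ is a trivial cofibration, so $p$ is a strong equivalence between strong $\infty$-operads. By Proposition \ref{TRIV PROP} the map $k$ lifts against $p$, and is thus a retract of $j$. Hence $k$ lifts against every $\mathcal J$-injective map.

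Now let $f$ be a $\mathcal J$-injective map with fibrant target. Factor it as a trivial cofibration $k$ followed by a fibration. The target of $k$ is fibrant, so $k$ lifts against $f$, and $f$ is a retract of a fibration. This applies in particular to $X\to\ast$ for a strong $\infty$-operad $X$, which is $\mathcal J$-injective because $\Omega[\eta]\to\mathbb J$ has a retraction.
\end{proof}

We end with two examples, the first of which proves Theorem \ref{THMB}(iii).

\begin{example}\label{BH EX}
Let $H$ be a finite group, embedded in $\Sigma_n$ with $n\ge2$. Let $T$ be the $n$-corolla with a stump grafted on each leaf, and set $X=Sc[T]/H$. Let $\sigma$ be the nullary signature whose output is the root color $b$.

The only non-degenerate dendrices of $X$ that have a vertex are the $n$-corollas and the stumps of $T$. Up to isomorphism there is thus a single reduced triple in each degree, namely the necklace $(T,\E(T))$ with the quotient map and the constant flag. Its automorphism group is $H$. By Theorem \ref{BP THM} and Lemma \ref{FIBER LEM},
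\[
	W_!X(\sigma)=\ast,\qquad\Nec(X,\sigma)\simeq BH .
\]

Now freely attach fillers for inner horns to $X$ until it becomes an $\infty$-operad $Y$. The map $X\to Y$ is a trivial cofibration both in \cite{CM11} and in Theorem \ref{THMD}. So $W_!Y(\sigma)$ is contractible, while $W_!Y'(\sigma')\simeq BH$ for a normalization $Y'\to Y$, by Theorem \ref{THMB}(i).

Taking $H=\mathbb Z/p$ shows that every prime must be inverted in Theorem \ref{THMB}(ii). It also shows that a trivial fibration between $\infty$-operads, in the sense of \cite{CM11}, need not be a strong equivalence.
\end{example}

\begin{example}\label{INCOMP EX}
Take $n=2$ and $H=\Sigma_2$ above. Passing to orbits in the proof of Lemma \ref{ANOD LEM} shows that $Sc[T]/H\to\Omega[T]/H$ is a strong equivalence. Its target is the nerve of the operad with two colors $a,b$ and a single operation in each of the signatures
\[
	(a;a),\quad(b;b),\quad(\,;a),\quad(\,;b),\quad(a;b),\quad(a,a;b).
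\]
Indeed, in a dendrex of this nerve the edges colored $a$ form at most two branches, and these can be assigned injectively to the inner edges of $T$ in exactly one way up to $\Sigma_2$. By Proposition \ref{COUNIT PROP}, the category $\Nec(\Omega[T]/H,\sigma)$ is contractible, whereas $\Nec(Sc[T]/H,\sigma)\simeq B\Sigma_2$. By Theorem \ref{THMB}(i), this strong equivalence is not a weak equivalence in the sense of \cite{CM11}.
\end{example}

\begin{thebibliography}{HHM16}

\bibitem[BS]{BS}
S.~Barkan and J.~Steinebrunner, \emph{Segalification and the Boardman--Vogt tensor product}, arXiv:2301.08650.

\bibitem[Bek00]{Bek00}
T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 447--475.

\bibitem[BPa]{BPa}
P.~Bonventre and L.~A. Pereira, \emph{Rigidification of dendroidal infinity-operads}, arXiv:2004.12296.

\bibitem[BPb]{BPb}
P.~Bonventre and L.~A. Pereira, \emph{On the homotopy theory of equivariant colored operads}, arXiv:2004.01352.

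\bibitem[BPc]{BPc}
P.~Bonventre and L.~A. Pereira, \emph{Equivariant dendroidal sets and simplicial operads}, arXiv:1911.06399.

\bibitem[CM11]{CM11}
D.-C. Cisinski and I.~Moerdijk, \emph{Dendroidal sets as models for homotopy operads}, J. Topol. \textbf{4} (2011), 257--299.

\bibitem[CM13]{CM13}
D.-C. Cisinski and I.~Moerdijk, \emph{Dendroidal sets and simplicial operads}, J. Topol. \textbf{6} (2013), 705--756.

\bibitem[DS11]{DS11}
D.~Dugger and D.~I. Spivak, \emph{Rigidification of quasi-categories}, Algebr. Geom. Topol. \textbf{11} (2011), 225--261.

\bibitem[GH07]{GH07}
D.~Gepner and A.~Henriques, \emph{Homotopy theory of orbispaces}, arXiv:math/0701916.

\bibitem[HHM16]{HHM16}
G.~Heuts, V.~Hinich and I.~Moerdijk, \emph{On the equivalence between Lurie's model and the dendroidal model for infinity-operads}, Adv. Math. \textbf{302} (2016), 869--1043.

\bibitem[Hir03]{Hir03}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. \textbf{99}, Amer. Math. Soc., 2003.

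\bibitem[Joy02]{Joy02}
A.~Joyal, \emph{Quasi-categories and Kan complexes}, J. Pure Appl. Algebra \textbf{175} (2002), 207--222.

\bibitem[Lur09]{Lur09}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton Univ. Press, 2009.

\bibitem[MW07]{MW07}
I.~Moerdijk and I.~Weiss, \emph{Dendroidal sets}, Algebr. Geom. Topol. \textbf{7} (2007), 1441--1470.

\bibitem[MW09]{MW09}
I.~Moerdijk and I.~Weiss, \emph{On inner Kan complexes in the category of dendroidal sets}, Adv. Math. \textbf{221} (2009), 343--389.

\bibitem[Per18]{Per18}
L.~A. Pereira, \emph{Equivariant dendroidal sets}, Algebr. Geom. Topol. \textbf{18} (2018), 2179--2244.

\bibitem[Qui73]{Qui73}
D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Sch19]{Sch19}
S.~Schwede, \emph{Categories and orbispaces}, Algebr. Geom. Topol. \textbf{19} (2019), 3171--3215.

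\end{thebibliography}

\end{document}
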